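# Interplay of insurance and financial risks when ruin is certain: the time to ruin and the recurrence of random difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete-time risk model with net loss $X$ and discount factor $Y$ when ruin is certain. The two risks may be dependent, and either may be the heavier one. We assume that their logarithms lie in a joint domain of attraction, and we encode the limit in an explicit convex function $\Psi$. If $\Psi$ changes sign and a mild moment condition holds, the probability of surviving $n$ periods is regularly varying in $n$. We give its precise asymptotics uniformly in the initial capital. The index is given by the zero of $\Psi$, so the two risks interact in the exponent. By duality we classify the associated random difference equation as recurrent or transient. In the critical case $\mathrm E\ln Y=0$, $\mathrm{Var}\ln Y=\sigma^2$ and $t^2\Pr(X>\mathrm e^t)\to c$, the survival exponent is $(1+\sqrt{1+8c/\sigma^2})/4$. The transition from recurrence to transience occurs at $c=\sigma^2$, and a Sturm–Liouville test decides the boundary case.

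*Keywords:* asymptotics; financial risk; insurance risk; perpetuity; recurrence; regular variation; time to ruin

## 1. Introduction

An insurer that invests its reserve can be ruined by its claims or by its investments. In the model of Nyrhinen [25] and Tang and Tsitsiashvili [28], period $n$ brings a real-valued net loss $X_n$, the insurance risk, and a positive discount factor $Y_n$, the financial risk. We take $(X,Y),(X_1,Y_1),\ldots$ to be i.i.d. and allow any dependence between $X$ and $Y$. For an initial capital $x\ge0$, the reserve and the time to ruin are
$$U_0=x,\qquad U_n=U_{n-1}/Y_n-X_n,\qquad \tau_x=\inf\{n\ge1:U_n<0\}.$$
If
$$S_n=\sum_{i=1}^nX_i\prod_{j=1}^iY_j,\qquad M_n=\max_{0\le k\le n}S_k,$$
then $\{\tau_x>n\}=\{M_n\le x\}$.

Much is known when $M_n$ has a finite limit. Kesten [20] and Goldie [16] treated dominant financial risk, and Grey [17] dominant insurance risk. Li and Tang [24] removed the need for dominance: under strongly regular variation, the ruin probability is asymptotically a linear combination of the tails of $X$ and $Y$. Further developments are in [9, 10, 14, 21]. For slowly varying tails, the theorem of Li and Tang applies only to a fixed horizon. Nor does it describe long horizons when $\mathrm E\ln Y=0$, the volatility at which investment makes ruin certain [26]. When ruin is certain, the question becomes how long the company survives and how each risk affects that time.

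This question contains a classical problem on random difference equations. The Markov chain
$$R_n=Y_n(X_n+R_{n-1})_+ \tag{1.1}$$
started at $0$ satisfies $R_n\overset{\mathrm d}=M_n$. For $X\ge0$ it is the affine recursion $R_n=A_nR_{n-1}+B_n$ with $A=Y$ and $B=XY$. Since
$$\mathrm E\tau_x=\sum_{n\ge0}\Pr(R_n\le x),\tag{1.2}$$
the chain is recurrent exactly when the expected time to ruin is infinite for some $x$.

Positive recurrence of the affine recursion was characterized by Goldie and Maller [15]. The boundary between null recurrence and transience in the contractive case was studied by Kellerer [19], Alsmeyer, Buraczewski and Iksanov [2] and Zerner [30]. In the critical case $\mathrm E\ln A=0$, Babillot, Bougerol and Elie [4] proved recurrence when $\ln A$ and $\ln^+|B|$ have moments of order $2+\varepsilon$. Alsmeyer and Iksanov [3] gave separate sufficient conditions for recurrence and for transience. To the best of our knowledge, the exact threshold in the critical case has not been determined.

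Weak limits of divergent perpetuities with both risks present were found by Iksanov, Pilipenko and Samoilenko [18]. Such limits give no rate for $\Pr(M_n\le x)$ at fixed $x$. When the claims have enough logarithmic moments, the rate is that of a random walk staying positive, as in the theory of branching processes in random environment [1]. For constant $Y$ and claims with logarithmic tails, Denisov, Hinrichs, Kolb and Wachtel [11] obtained regularly varying return times for (1.1).

We treat positive drift, critical volatility and stable log-returns together. The underlying fact is that the time to ruin is asymptotically a perpetuity in its own right. The logarithm of the reserve is almost self-similar, and its lifetime is almost an exponential functional of a Lévy process. Both risks enter the Laplace exponent of this process, and its Cramér root gives the survival exponent.

The time change we use is Lamperti's [22], which Bertoin and Kortchemski [5] applied to scaling limits of Markov chains. The device of running a killed chain to a high level and transporting it with a harmonic function is due to Denisov and Wachtel [12]. Here the harmonic function is constructed from monotonicity and identified by a Choquet–Deny argument, so no rate of convergence is needed.

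Section 2 states the assumption and the results, Section 3 contains the lemmas, and Section 4 completes the proofs.

## 2. Preliminaries and results

We write $x_+=x\vee0$, $x_-=(-x)\vee0$ and $\ln^+x=\ln(x\vee1)$. The letter $C$ denotes a positive constant that may change from line to line. For Potter's bounds, Karamata's theorem and the uniform convergence theorem for regularly varying functions, see [6].

### 2.1. Assumptions

On the logarithmic scale, the return, the loss and the gain of one period are
$$\xi=-\ln Y,\qquad \eta=\operatorname{sgn}(X)\ln(1+|X|),\qquad \gamma=\xi_+\vee\eta_-.$$
Put $\xi_i=-\ln Y_i$ and $q(t)=\Pr(\eta>t)$.

**Assumption 2.1.**

(a) $\Pr(\tau_x<\infty)>0$ for every $x\ge0$.

(b) There are a function $a$, regularly varying with index $\beta>0$, and a measure $\nu$ on $\mathbb R^2\setminus\{0\}$, finite outside every neighbourhood of $0$, such that
$$a(t)\Pr\big((\xi,\eta)/t\in D\big)\to\nu(D),\qquad t\to\infty,\tag{2.1}$$
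for all Borel sets $D$ bounded away from $0$ with $\nu(\partial D)=0$. Moreover, $t^{-1}\sum_{i\le a(t)}\xi_i$ converges in distribution.

Part (a) holds if $XY$ is unbounded above or if $\Pr(X>0,Y\ge1)>0$. In part (b), $\nu$ may vanish and the limit law may be degenerate, so either risk may be negligible.

The measure $\nu$ is homogeneous of order $-\beta$. In particular, it gives no mass to lines that miss the origin. By the convergence criterion for triangular arrays [31, Chapter 15], $\int(y^2\wedge1)\,\nu(\mathrm dy,\mathrm dw)<\infty$, and there are $m\in\mathbb R$ and $\sigma^2\ge0$ such that, for every $\varepsilon>0$,
$$\frac{a(t)}t\mathrm E[\xi;|\xi|\le t]\to m,\qquad \frac{a(t)}{t^2}\mathrm E[\xi^2;|\xi|\le\varepsilon t]\to\sigma^2+\int_{|y|\le\varepsilon}y^2\,\mathrm d\nu.\tag{2.2}$$

By the smooth variation theorem [6, Theorem 1.8.2], we may take $a$ continuous and strictly increasing on $[0,\infty)$, equal to $t^\beta$ on $[0,1]$, and smooth for large $t$, with $ta'/a\to\beta$ and $t^2a''/a\to\beta(\beta-1)$. Then
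$$a(ty)\le Cy^{\beta/2}a(t),\qquad t\ge1,\ 0\le y\le1.\tag{2.3}$$
Define $b_n$ by $a(b_n)=n$.

Suppose that the reserve is $\mathrm e^t$ and that a period with $(\xi,\eta)=(ty,tw)$ occurs. The logarithm of the reserve is then multiplied by approximately
$$\phi(y,w)=\max\{1+y,\,w_-\}\,\mathbf 1_{(w\le(1+y)_+)}.$$
For $s>0$, define
$$\Psi(s)=ms+\frac{\sigma^2}2s(s-1)+\int\big(\phi(y,w)^s-1-sy\mathbf 1_{(|y|\le1)}\big)\,\nu(\mathrm dy,\mathrm dw)\in(-\infty,\infty].\tag{2.4}$$
This function is convex, is finite for $s<\beta$, and has $\Psi(0+)=-\nu(\phi=0)\le0$.

Formula (2.4) is of Lévy–Khintchine form. Thus $\mathrm E\mathrm e^{sL_u}=\mathrm e^{u\Psi(s)}$ for a Lévy process $L$ that is sent to $-\infty$ at rate $\nu(\phi=0)$. Its Lévy measure is the image of $\nu$ under $\ln\phi$, restricted to $\mathbb R\setminus\{0\}$. Put
$$\zeta=\int_0^\infty\mathrm e^{\beta L_u}\,\mathrm du.$$

### 2.2. The main results

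**Theorem 2.1.** *Let Assumption 2.1 hold. Suppose that $\Psi$ takes a negative value and has a zero $p>0$. If $p\ge\beta$, suppose also that $\mathrm E\gamma^r<\infty$ for some $r>p$. Then ruin is certain, and the following hold.*

*(a) As $x\to\infty$, $\tau_x/a(\ln x)$ converges in distribution to $\zeta$. There is $K\in(0,\infty)$ with $\Pr(\zeta>u)\sim Ku^{-p/\beta}$ as $u\to\infty$.*

*(b) There is a nondecreasing function $V\ge0$, regularly varying with index $p$, such that for every $x\ge0$,*
$$\lim_{n\to\infty}V(b_n)\Pr(M_n\le x)=KV(\ln(\mathrm e+x)).\tag{2.5}$$
*Moreover, there is $x_0$ such that, for every sequence $\varepsilon_n\to0$,*
$$\Pr(\tau_x>n)\sim K\,\frac{V(\ln(\mathrm e+x))}{V(b_n)}\tag{2.6}$$
*uniformly over $x_0\le x\le\exp(\varepsilon_nb_n)$. In particular, for $x\ge x_0$ the survival probability is regularly varying in $n$ with index $-p/\beta$.*

*(c) The chain (1.1) has an invariant Radon measure $\pi$ with $\pi[0,x]\sim V(\ln x)$ as $x\to\infty$.*

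Part (b) covers capitals with $\ln x=o(b_n)$, and part (a) takes over when $\ln x$ is of order $b_n$.

Call the chain (1.1) *recurrent* if, from every starting point, it visits some fixed bounded interval infinitely often a.s. Call it *transient* if it tends to infinity a.s. from every starting point. By Lemma 3.1 below, one of the two alternatives always holds under Assumption 2.1(a).

**Theorem 2.2.** *Let Assumption 2.1 hold.*

*(a) The chain is recurrent if $\Psi(\beta)>0$, or if $\mathrm Ea(\ln^+U_1)=\infty$ for some initial capital.*

*(b) The chain is transient if $\Psi(\beta)<0$ and $\mathrm Ea(\gamma)<\infty$.*

*(c) If Theorem 2.1 applies with $p=\beta$, the chain is recurrent if and only if $\int^\infty a(t)/(tV(t))\,\mathrm dt=\infty$.*

Suppose that $X$ and $Y$ are independent and $\mathrm Ea(\gamma)=\infty$. Then $\mathrm Ea(\ln^+U_1)=\infty$ for $x=1$. So for independent risks, parts (a) and (b) decide every case with $\Psi(\beta)\ne0$.

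The following cases illustrate the theorems. In each we assume Assumption 2.1(a) and $a(t)\Pr(\eta<-t)\to0$.

1. *Positive drift.* If $\mathrm E\xi=m\in(0,\infty)$ and $tq(t)\to c>0$, then $a(t)=t$ and $\Psi(s)=ms-c$. The survival exponent is $c/m$, and the threshold $c=m$ is the one found in [2, 19].

2. *Stable log-returns.* Let $X$ and $Y$ be independent and $\beta\in(0,2)\setminus\{1\}$, with $\mathrm E\xi=0$ if $\beta>1$. Suppose that $a(t)\Pr(\pm\xi>t)\to c_\pm$ and $a(t)q(t)\to c$. Evaluating the beta integrals in (2.4) gives
$$\Psi(s)=-\Gamma(1-\beta)\left(c_+\frac{\Gamma(\beta-s)}{\Gamma(-s)}+c_-\frac{\Gamma(1+s)}{\Gamma(1+s-\beta)}\right)-c$$
for $s<\beta$, and for all $s>0$ if $c_+=0$. If $c_+>0$, the chain is recurrent however large $c$ is. If $c_+=0$, $c_->0$, $\beta>1$ and $\mathrm Ea(\gamma)<\infty$, the transition to transience occurs at
$$\frac c{c_-}=\frac{\pi\beta}{|\sin\pi\beta|}.$$

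3. *Dominant insurance risk.* Let $X$ and $Y$ be independent, let $a\sim1/q$ be regularly varying with positive index, and let $t^{-1}\sum_{i\le a(t)}\xi_i\to0$ in probability. Then $\Psi\equiv-1$, and the chain is recurrent if and only if $\mathrm E[1/q(\gamma)]=\infty$.

We do not determine the tail of $\tau_x$ when $\Psi$ has no zero. Nor do we address the questions raised in [24] about the convergent regime under Cramér's condition.

### 2.3. Critical volatility

Now suppose that
$$\mathrm E\xi=0,\qquad\mathrm E\xi^2=\sigma^2\in(0,\infty),\qquad\mathrm E\eta_-^2<\infty.\tag{2.7}$$
If $t^2q(t)\to c<\infty$, then Assumption 2.1(b) holds with $a(t)=t^2$, whatever the dependence between $X$ and $Y$. In this case
$$\Psi(s)=\frac{\sigma^2}2s(s-1)-c,\qquad p=\frac12+\sqrt{\frac14+\frac{2c}{\sigma^2}}.\tag{2.8}$$

**Corollary 2.1.** *Under (2.7), the chain (1.1) is recurrent if $\limsup t^2q(t)<\sigma^2$ and transient if $\liminf t^2q(t)>\sigma^2$.*

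Under (2.7), these upper and lower limits are unchanged if $q(t)$ is replaced by $\Pr(XY>\mathrm e^t)$. Comparison with $|X|$ shows that the recurrence statement also holds for the signed recursion $R_n=Y_n(X_n+R_{n-1})$ when $\limsup t^2\Pr(|X|>\mathrm e^t)<\sigma^2$. Thus the moment conditions of [4] are replaced by a tail condition whose constant cannot be improved.

With slightly higher moments, $V$ can be identified. Let $u$ solve
$$\sigma^2u''(t)=2q(t)u(t),\qquad u(0)=0,\quad u'(0)=1.\tag{2.9}$$

**Theorem 2.3.** *Suppose that Assumption 2.1(a) and (2.7) hold and that $t^2q(t)\to c<\infty$. Let $p$ be as in (2.8), and suppose that $\mathrm E|\xi|^r+\mathrm E\eta_-^r<\infty$ for some $r>2\vee p$. Then $V$ can be normalized so that $V(t)\sim u(t)$, and (2.6) becomes*
$$\Pr(\tau_x>n)\sim\frac{\Gamma((p+1)/2)}{(2\sigma^2)^{p/2}\,\Gamma(p+1/2)}\cdot\frac{V(\ln(\mathrm e+x))}{u(\sqrt n)}.\tag{2.10}$$
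*The chain (1.1) is recurrent if and only if*
$$\int^\infty\frac{t}{u(t)}\,\mathrm dt=\infty.\tag{2.11}$$

Within this theorem, the random walk rate $n^{-1/2}$ holds exactly when $\mathrm E\eta_+^2<\infty$, because $u'$ is bounded exactly when $\int^\infty tq(t)\,\mathrm dt<\infty$. In that case $\pi[0,x]\sim C\ln x$. A finer, local form of this relation was proved under stronger moment conditions in [7].

For a boundary example, let $q(t)=\sigma^2t^{-2}(1+\lambda/\ln t)$ for large $t$. The comparison (4.4) below gives $u(t)\sim Ct^2(\ln t)^{2\lambda/3}$. The chain is therefore recurrent if and only if $\lambda\le3/2$.

## 3. Lemmas

We use two classical results.

- **Kesten–Goldie theorem** [16, Theorem 4.1]. Let $A\ge0$ and $Q>0$, and let $\ln A$ given $A>0$ be non-arithmetic. Suppose that $\mathrm EA^\kappa=1$, $\mathrm EA^\kappa\ln^+A<\infty$ and $\mathrm EQ^\kappa<\infty$ for some $\kappa>0$. If $\zeta\overset{\mathrm d}=Q+A\zeta$, with $\zeta$ independent of $(A,Q)$ on the right, then $u^\kappa\Pr(\zeta>u)$ has a finite positive limit.
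- **Deny's theorem** [13, 23]. Let $\mu$ be a finite non-arithmetic measure on $\mathbb R$. If $f\ge0$ is locally integrable and $f(x)=\int f(x+y)\mu(\mathrm dy)$ a.e., then $f$ is a.e. a nonnegative combination of the exponentials $\mathrm e^{sx}$ for which $\int\mathrm e^{sy}\mu(\mathrm dy)=1$.

Assumption 2.1 is in force throughout this section. The first lemma uses only part (a). It goes back to Kellerer [19], and we include a short proof.

**Lemma 3.1.** *The chain (1.1) is transient if $\mathrm E\tau_x<\infty$ for all $x$, and recurrent otherwise.*

*Proof.* Let $R_n^y$ be the chain started at $y$. It is nondecreasing in $y$. The first claim follows from (1.2) and the Borel–Cantelli lemma.

Suppose that $\mathrm E\tau_x=\infty$, and put $\chi(y)=\Pr(R_n^y\le x\text{ infinitely often})$. By monotonicity,
$$\Pr(R_k^0\le x,\ R_{k+n}^0\le x)\le\Pr(R_k^0\le x)\Pr(R_n^0\le x).$$
The Kochen–Stone lemma therefore gives $\chi(0)>0$. By Lévy's zero–one law, $\chi(R_n^0)\to1$ with positive probability. Since $\chi$ is nonincreasing, $\chi(0)=1$. Hence $\chi(R_n^0)=1$ a.s. for every $n$. By Assumption 2.1(a), $R_n^0>y$ has positive probability for some $n$, so $\chi(y)=1$. ∎

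From now on we work with
$$Z_n=\ln(\mathrm e+U_n)\quad(n<\tau),\qquad Z_n=0\quad(n\ge\tau),$$
where $\tau$ is the time to ruin. This is a Markov chain on $\{0\}\cup[1,\infty)$, absorbed at $0$ and pathwise nondecreasing in its starting point. We write $\Pr_z$ and $\mathrm E_z$ when $Z_0=z$, and put $\Delta g(z)=\mathrm E_zg(Z_1)-g(z)$. Note that
$$Z_1\le Z_0+\gamma+1.\tag{3.1}$$

Call $r>0$ *admissible* if $r<\beta$, or if $r>\beta$ and $\mathrm E\gamma^r<\infty$. In both cases $\mathrm E\gamma^r<\infty$.

**Lemma 3.2.** *Let $g(t)=t^s$, where $0<s\le r$ for an admissible $r$. Alternatively, let $g=a$ and $s=\beta$, and suppose that $\mathrm Ea(\gamma)<\infty$. Then $\Psi(s)<\infty$ and*
$$a(t)\,\Delta g(t)/g(t)\to\Psi(s),\qquad t\to\infty.$$

*Proof.* First,
$$\lim_{k\to\infty}\limsup_{t\to\infty}\frac{a(t)}{g(t)}\mathrm E[g(\gamma);\gamma>kt]=0.\tag{3.2}$$
For $s<\beta$, this follows from $\Pr(\gamma>t)\le C/a(t)$ and Karamata's theorem. For admissible $r>\beta$, the expression is at most $a(t)t^{-r}\mathrm E\gamma^r\to0$ when $k\ge1$. For $g=a$, it is immediate.

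Fix $\varepsilon<1/4$ and put $D=\{|y|\vee|w|\le\varepsilon\}$. Let $Z_0=t$. On $\{(\xi,\eta)/t\in D\}$ we have $Z_1=t+\xi+O(\mathrm e^{-t/2})$. Taylor's formula gives
$$\frac{g(Z_1)}{g(t)}-1=\frac{tg'(t)}{g(t)}\frac\xi t+\Big(\frac{s(s-1)}2+O(\varepsilon)+o(1)\Big)\frac{\xi^2}{t^2}+O(\mathrm e^{-t/2}).$$
By (2.1) and (2.2), the contribution of this event to $a(t)\Delta g(t)/g(t)$ is
$$s\Big(m-\int_{D^c}y\mathbf 1_{(|y|\le1)}\,\mathrm d\nu\Big)+\Big(\frac{s(s-1)}2+O(\varepsilon)\Big)\Big(\sigma^2+\int_Dy^2\,\mathrm d\nu\Big)+o(1).$$

Next, if $(\xi,\eta)=(ty_t,tw_t)$, then
$$U_1=(\mathrm e^t-\mathrm e)\mathrm e^{ty_t}-\operatorname{sgn}(w_t)(\mathrm e^{t|w_t|}-1).$$
Hence $Z_1/t\to\phi(y,w)$ and $g(Z_1)/g(t)\to\phi(y,w)^s$ whenever $(y_t,w_t)\to(y,w)$ with $w\ne1+y$. The exceptional line is $\nu$-null, and (3.1) and (3.2) give uniform integrability. By (2.1) and the extended continuous mapping theorem, the complementary event contributes $\int_{D^c}(\phi^s-1)\,\mathrm d\nu+o(1)$, and this integral is finite. Now let $\varepsilon\to0$. ∎

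For $t\ge1$, define
$$\rho_t=\inf\{n\ge0:Z_n\notin[1,t)\},\qquad h_t(z)={\Pr}_z(Z_{\rho_t}\ge t).$$
The function $h_t$ is nondecreasing.

**Lemma 3.3.** *For each $t$, the number of visits of $Z$ to $[1,t]$ has an exponentially decaying tail, uniformly in the starting point.*

*Proof.* Choose $k$ with $\Pr_t(\tau\le k)>0$. By monotonicity, after each visit the chain is absorbed within $k$ steps with at least this probability. ∎

In particular, $\rho_t$ has an exponential tail. If $g$ and $\Delta g$ are locally bounded, Dynkin's formula gives
$$\mathrm E_zg(Z_{\rho_t})=g(z)+\mathrm E_z\sum_{n<\rho_t}\Delta g(Z_n).\tag{3.3}$$
By Lemma 3.3, the terms with $Z_n$ in a fixed bounded interval contribute $O(1)$, uniformly in $z$ and $t$. We use this observation repeatedly.

**Lemma 3.4.** *Let $0<s<r$, with $r$ admissible.*

*(a) If $\Psi(s)<0$, then $h_t(z)\le C(z/t)^s$ for $1\le z\le t$, and $\tau<\infty$ a.s.*

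*(b) If $\Psi(s)>0$, there is $z_0$ such that, for $z_0\le z\le t$,*
$$h_t(z)\ge C^{-1}(z/t)^s,\qquad\mathrm E_z(Z_{\rho_t}/t)^r\le Ch_t(z).\tag{3.4}$$

*Proof.* (a) Lemma 3.2 and (3.3) give $\mathrm E_zZ_{\rho_t}^s\le z^s+C$. This proves the bound, and shows that $\sup_nZ_n<\infty$ a.s. Lemma 3.3 then gives $\tau<\infty$ a.s.

(b) Put $J=\mathrm E_z\sum_{n<\rho_t}Z_n^s/a(Z_n)$. Lemma 3.2 and (3.3) give
$$\mathrm E_zZ_{\rho_t}^s\ge z^s+C^{-1}J-C\ge z^s/2+C^{-1}J$$
for $z\ge z_0$, if $z_0$ is large enough. Applied to the exponent $r$, they give
$$\mathrm E_zZ_{\rho_t}^r\le z^r+C\,\mathrm E_z\sum_{n<\rho_t}\frac{Z_n^r}{a(Z_n)}\le Ct^{r-s}(z^s+J)<\infty.$$
Let $O=Z_{\rho_t}/t$, which is either $0$ or at least $1$. The two inequalities and Hölder's inequality yield
$$\mathrm E_zO^r\le C\,\mathrm E_zO^s\le C(\mathrm E_zO^r)^{s/r}h_t(z)^{1-s/r}.$$
Thus $\mathrm E_zO^r\le Ch_t(z)$. Finally, $\mathrm E_zO^r\ge\mathrm E_zO^s\ge(z/t)^s/2$. ∎

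For the rest of this section, assume the hypotheses of Theorem 2.1. Fix an admissible $r>p$ and numbers $0<s_-<p<s_+<r$. By convexity, $\Psi<0$ on $(0,p)$ and $\Psi>0$ on $(p,\infty)$. Let $z_0$ be given by Lemma 3.4(b) with $s=s_+$. Let $T$ be an exponential time, independent of $L$, with rate $\lambda>\Psi(r)$.

**Lemma 3.5.** *The law of $L_T$ on $\{L_T>-\infty\}$ is non-arithmetic, and $\Pr(\zeta>u)\sim Ku^{-p/\beta}$ for some $K\in(0,\infty)$.*

*Proof.* For $v\notin\{0,1\}$, the set $\{\phi=v\}$ lies in the union of the null lines $\{y=v-1\}$ and $\{w=-v\}$. So the Lévy measure of $L$ has no atoms. If $L_T$ were arithmetic, $L$ would stay on a lattice until it is killed. It would then be constant until that time, and $\Psi$ would be constant, a contradiction.

For the tail we follow Rivero [27]. The nonnegative martingale $\exp(s_-L_u-u\Psi(s_-))$ has bounded paths, so $\zeta<\infty$. We have $\zeta=Q+A\zeta'$, where
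$$A=\mathrm e^{\beta L_T},\qquad Q=\int_0^T\mathrm e^{\beta L_u}\,\mathrm du,$$
and $\zeta'$ is a copy of $\zeta$ independent of $(A,Q)$. Here $\mathrm EA^{p/\beta}=1$ and $\mathrm EA^{r/\beta}<\infty$. The process $\mathrm e^{rL_u}\mathbf 1_{(u<T)}$ is a supermartingale, so $\Pr(\sup_{u<T}\mathrm e^{L_u}>y)\le y^{-r}$. Since $Q\le T\sup_{u<T}\mathrm e^{\beta L_u}$, Hölder's inequality gives $\mathrm EQ^{p/\beta}<\infty$. The Kesten–Goldie theorem applies. ∎

We now construct a discrete Lamperti time change under $\Pr_t$. Choose $\ell=\ell(t)\to\infty$ so slowly that $\ell/t\to0$ and that $\tau/a(t)\to0$ in $\Pr_\ell$-probability. This is possible because $\tau<\infty$ a.s.

Let $\theta=\inf\{n:Z_n<\ell\}$, and put $W_n=\ln(Z_n/t)\in[-\infty,\infty)$ for $n\le\theta$. After time $\theta$, let $W$ move by independent increments distributed as $\ln(Z_1/t)$ under $\Pr_t$. Let $(\mathcal F_n)$ be the resulting filtration. Put $d_n=1/a(Z_n)$ for $n<\theta$ and $d_n=1/a(t)$ for $n\ge\theta$. Define
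$$\Lambda_n=\sum_{k<n}d_k,\qquad\kappa(u)=\max\{n:\Lambda_n\le u\},\qquad W(u)=W_{\kappa(u)}.$$
Each $\kappa(u)$ is a finite stopping time, and $\sup_nd_n\le1/a(\ell)\to0$.

By Lemma 3.2, for each $0<s\le r$,
$$\mathrm E\big[\mathrm e^{sW_{n+1}}\mid\mathcal F_n\big]=\mathrm e^{sW_n}\exp\{d_n(\Psi(s)+o(1))\},\tag{3.5}$$
where the $o(1)$ is uniform in $n$ and in the path. Hence $\exp\{sW_n-(|\Psi(s)|+1)\Lambda_n\}$ is a supermartingale for large $t$. For fixed $u$ and stopping times $n_0\le n_1\le\kappa(u)$, this gives
$$\mathrm E\big[\mathrm e^{sW_{n_1}}\mid\mathcal F_{n_0}\big]\le C\mathrm e^{sW_{n_0}}.\tag{3.6}$$
It also shows that $\sup_{v\le u}\mathrm e^{W(v)}$ is tight as $t\to\infty$.

**Lemma 3.6.** *Under $\Pr_t$, as $t\to\infty$, the finite-dimensional distributions of $\mathrm e^{W(\cdot)}$ converge to those of $\mathrm e^L$, and $\tau/a(t)$ converges in distribution to $\zeta$.*

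*Proof.* Let $s<r$. Divide $\mathrm e^{sW_n}$ by the product of the factors in (3.5). The result is a martingale, and by (3.6) with exponent $r$ it is uniformly integrable up to any time $\kappa(u)$. Optional stopping gives
$$\mathrm E\big[\mathrm e^{sW(u+v)}\mid\mathcal F_{\kappa(u)}\big]=\mathrm e^{sW(u)}\mathrm e^{v\Psi(s)+o(1)}.$$
By iteration, $\mathrm E\prod_i\mathrm e^{s_iW(u_i)}\to\mathrm E\prod_i\mathrm e^{s_iL_{u_i}}$ whenever all $s_i>0$ and $\sum_is_i<r$. These moments, taken for all subvectors, determine a law on $[0,\infty)^k$. Together with (3.6), this proves the first claim.

For the second claim, write
$$\frac\theta{a(t)}=\int_0^{\Lambda_\theta}\frac{a(t\mathrm e^{W(u)})}{a(t)}\,\mathrm du.\tag{3.7}$$
For fixed $u_0$ and $k$, all moments of $\int_0^{u_0}(\mathrm e^{\beta W(u)}\wedge k)\,\mathrm du$ converge, by Fubini's theorem and the first claim. Also, $a(ty)/a(t)\to y^\beta$ uniformly on bounded subsets of $[0,\infty)$. By tightness of the supremum, the integral of the integrand in (3.7) over $[0,u_0]$ converges in distribution to $\int_0^{u_0}\mathrm e^{\beta L_u}\,\mathrm du$.

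Put $\omega=-\Psi(s_-)/2>0$. By (3.5), $\exp(s_-W_n+\omega\Lambda_n)$ is a supermartingale for large $t$. Let $n_0$ be a finite stopping time and let $\varepsilon\in(0,1)$. Outside an event of conditional probability at most $\varepsilon^{-s_-}\mathrm e^{s_-W_{n_0}}$,
$$\mathrm e^{W_n}\le\varepsilon\exp\{-\omega(\Lambda_n-\Lambda_{n_0})/s_-\}\qquad\text{for all }n\ge n_0.$$
By (2.3), the integral over $[\Lambda_{n_0},\infty)$ is then at most $C\varepsilon^{\beta/2}$.

Apply this first with $n_0=\kappa(u_0)$ and $u_0$ large, using $\mathrm E\mathrm e^{s_-W(u_0)}\le C\mathrm e^{-\omega u_0}$. It shows that the integral over $[0,\infty)$ converges in distribution to $\zeta$. Apply it next with $n_0=\theta$, where $\mathrm e^{W_\theta}\le\ell/t$. It shows that the integral over $[\Lambda_\theta,\infty)$ is negligible. So $\theta/a(t)$ converges to $\zeta$. Finally, $(\tau-\theta)/a(t)\to0$ in probability, by monotonicity and the choice of $\ell$. ∎

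**Lemma 3.7.** *There is a nondecreasing function $V$, vanishing on $[0,1)$, with $V(z_0)=1$ and $\Delta V=0$, that is regularly varying with index $p$. Moreover, let $g$ be regularly varying with index $p$, with $g(0)=0$. Then, as $t\to\infty$,*
$$\mathrm E_zg(Z_{\rho_t})\sim g(t)\frac{V(z)}{V(t)}\qquad\text{uniformly in }z\in[z_0,t].\tag{3.8}$$

*Proof. Construction.* Let $z_0\le z\le z'$. The strong Markov property and monotonicity give $h_t(z)\ge h_{z'}(z)h_t(z')$. By (3.4),
$$h_t(z')\le C(z'/z)^{s_+}h_t(z).$$
Helly's theorem gives a pointwise limit $V$ of $h_t/h_t(z_0)$ along some sequence $t\to\infty$. Since $\Delta h_t=0$ on $[1,t)$, dominated convergence gives $\Delta V=0$. Set $V=0$ on $[0,1)$.

The limit satisfies $V(z')\le C(z'/z)^{s_+}V(z)$. Hence $V(Z_{n\wedge\rho_t})$ is dominated by the integrable variable $V(t)+V(Z_{\rho_t})$, and
$$V(z)=\mathrm E_zV(Z_{\rho_t}).\tag{3.9}$$
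By (3.4), this implies
$$V(t)h_t(z)\le V(z)\le CV(t)h_t(z),\qquad z_0\le z\le t.\tag{3.10}$$
With Lemma 3.4(a), we obtain $V(t)\to\infty$ and
$$\frac{V(ty)}{V(t)}\le C(y^{s_-}+y^{s_+})+\frac1{V(t)},\qquad t\ge z_0,\ y\ge0.\tag{3.11}$$

*Regular variation.* Fix $u>0$. By (3.6) and (3.11), optional stopping gives $V(t)=\mathrm E_tV(Z_{\kappa(u)\wedge\theta})$. On the event $\{\theta\le\kappa(u)\}$, both $V(Z_\theta)/V(t)$ and $V(t\mathrm e^{W(u)})/V(t)$ have expectations tending to $0$. This follows from (3.6), (3.11) and $\mathrm e^{W_\theta}\le\ell/t$. Therefore
$$\mathrm E_t\,V(t\mathrm e^{W(u)})\sim V(t).\tag{3.12}$$

Every sequence tending to infinity has a subsequence $t_j$ along which $V(t_jy)/V(t_j)\to H(y)$ for all $y\ge0$. The limit $H$ is nondecreasing, with $H(1)=1$ and $H(y)\le C(y^{s_-}+y^{s_+})$. Apply (3.12) with $t=yt_j$. Lemma 3.6, together with the uniform integrability supplied by (3.6), gives
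$$\mathrm EH(y\mathrm e^{L_u}-)\le H(y)\le\mathrm EH(y\mathrm e^{L_u}+),$$
where $H(0\pm)=0$.

Integrate with respect to the law of $T$. The two bounds then agree for all but countably many $y$. Thus $H(y)=\mathrm EH(y\mathrm e^{L_T})$ a.e. Apply Deny's theorem to $H(\mathrm e^x)$, using Lemma 3.5. The only positive solution of $\mathrm E\mathrm e^{sL_T}=1$ is $s=p$. Nonpositive exponents are excluded by $H(0+)=0$. By monotonicity and $H(1)=1$, we get $H(y)=y^p$ for all $y$. So $V$ is regularly varying with index $p$.

*Proof of (3.8).* Let $O=Z_{\rho_t}/t$. By (3.4), the conditional $r$th moment of $O$ given $O\ge1$ is bounded uniformly in $z$ and $t$. The uniform convergence theorem and Potter's bounds give $\mathrm E_zg(tO)\sim g(t)\mathrm E_zO^p$ uniformly in $z$. The same relation for $V$, combined with (3.9), gives $\mathrm E_zO^p\sim V(z)/V(t)$. ∎

The last lemma shows that a long life spent at low levels is unlikely.

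**Lemma 3.8.** *For each integer $k>2r/\beta$,*
$$\mathrm E_z\rho_t^k\le Ca(t)^k\,\frac{V(z)}{V(t)},\qquad z_0\le z\le t.$$

*Proof.* By Lemma 3.6 and the finiteness of $\tau$, there is $C$ with $\Pr_t(\tau>Ca(t))\le1/2$ for all $t\ge1$. Monotonicity and the Markov property then give $\sup_z\mathrm E_z\rho_t^k\le Ca(t)^k$.

Put $t_j=(2^{-j}t)\vee z$. Under $\Pr_z$,
$$\rho_t=\sum_{j\ge0}(\rho_{t_j}-\rho_{t_{j+1}}).$$
The $j$th term vanishes unless $2^{-j}t>z$ and the chain reaches $t_{j+1}$ before absorption. By (3.10), (3.11) and (2.3), its $k$th moment is at most
$$Ch_{t_{j+1}}(z)\,a(2^{-j}t)^k\le C\,2^{jr-jk\beta/2}\,a(t)^k\,\frac{V(z)}{V(t)}.$$
Sum over $j$ by Minkowski's inequality. ∎

## 4. Proofs

### 4.1. Proof of Theorem 2.1

Certain ruin and part (a) follow from Lemmas 3.4(a), 3.5 and 3.6.

For part (b), put $f_n(z)=\Pr_z(\tau>n)$. Fix $\delta\in(0,1/2)$ and let $n'=\lfloor(1-\delta)n\rfloor$. By Lemma 3.6, for every $y>0$,
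$$\liminf_{n\to\infty}f_n(yb_n)\ge\Pr(\zeta>y^{-\beta}),\qquad\limsup_{n\to\infty}f_{n'}(yb_n)\le\Pr\big(\zeta\ge(1-\delta)y^{-\beta}\big).$$
Use Lemma 3.5, monotonicity in $y$, and a finite grid of ratio $1+\delta$. We obtain $y_0=y_0(\delta)>0$ such that, for each $\varepsilon\in(0,y_0)$ and all large $n$,
$$(1-C\delta)Ky^p\le f_n(yb_n)\le f_{n'}(yb_n)\le(1+C\delta)Ky^p,\qquad\varepsilon\le y\le y_0.\tag{4.1}$$
Here $C$ does not depend on $\delta$ or $\varepsilon$.

Let $t=\varepsilon b_n$, $z_0\le z\le t$ and $O=Z_{\rho_t}/t$. By the strong Markov property,
$$\mathrm E_zf_n(\varepsilon Ob_n)\le f_n(z)\le\mathrm E_zf_{n'}(\varepsilon Ob_n)+{\Pr}_z(\rho_t>\delta n).\tag{4.2}$$
On $\{0<\varepsilon O\le y_0\}$ we use (4.1). On $\{\varepsilon O>y_0\}$, both $1$ and $K(\varepsilon O)^p$ are at most $C_\delta(\varepsilon O)^r$. By (3.4),
$$\mathrm E_zO^r\le Ch_t(z)\le C\,\mathrm E_zO^p.$$
Hence both expectations in (4.2) equal $K\varepsilon^p\mathrm E_zO^p$, up to a relative error of at most $C\delta+C_\delta\varepsilon^{r-p}$. By (3.8),
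$$\varepsilon^p\mathrm E_zO^p\sim\varepsilon^p\frac{V(z)}{V(\varepsilon b_n)}\sim\frac{V(z)}{V(b_n)}$$
uniformly in $z$.

Fix an integer $k>2r/\beta$. Lemma 3.8 and Markov's inequality give, for large $n$,
$${\Pr}_z(\rho_t>\delta n)\le C\delta^{-k}\varepsilon^{k\beta-p}\,\frac{V(z)}{V(b_n)}.$$
Altogether,
$$\limsup_{n\to\infty}\sup_{z_0\le z\le\varepsilon b_n}\left|\frac{f_n(z)V(b_n)}{KV(z)}-1\right|\le C\delta+C_\delta\big(\varepsilon^{r-p}+\varepsilon^{k\beta-p}\big).$$
Let $\varepsilon\to0$ and then $\delta\to0$. This proves (2.6) with $x_0=\mathrm e^{z_0}-\mathrm e$, and hence (2.5) for $x\ge x_0$.

For $1\le z<z_0$, put $\rho=\rho_{z_0}$. Then
$$\mathrm E_zf_n(Z_\rho)\le f_n(z)\le\mathrm E_zf_{n-\lceil\sqrt n\rceil}(Z_\rho)+{\Pr}_z(\rho>\sqrt n).$$
The last term is $o(1/V(b_n))$ by Lemma 3.3. For $z'\ge z_0$ we have $f_n(z_0)\ge h_{z'}(z_0)f_n(z')$, so $f_n(z')\le C(z')^{s_+}f_n(z_0)$. Dominated convergence and (3.9) give
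$$V(b_n)f_n(z)\to K\,\mathrm E_zV(Z_\rho)=KV(z).$$
This completes the proof of (2.5).

For part (c), put $\Phi(x)=V(\ln(\mathrm e+x))$ for $x\ge0$, and $\Phi(x)=0$ for $x<0$. The identity $\Delta V=0$ says that $\Phi(x)=\mathrm E\Phi(x/Y-X)$ for $x\ge0$. By dominated convergence, the right-continuous version of $\Phi$ satisfies the same equation. Let $\pi$ be the measure having this version as its distribution function. For $x,y\ge0$, the inequality $Y(X+y)_+\le x$ is equivalent to $y\le x/Y-X$. Therefore
$$\int\Pr\big(Y(X+y)_+\le x\big)\,\pi(\mathrm dy)=\pi[0,x].$$
So $\pi$ is invariant, and $\pi[0,x]\sim V(\ln x)$. ∎

### 4.2. Proof of Theorem 2.2

We first show that, for some $\delta>0$ and all large $t$,
$${\Pr}_t(\tau>\delta a(t))\ge1/2.\tag{4.3}$$
By Skorokhod's theorem [31, Chapter 16], the process $t^{-1}\sum_{i\le ua(t)}\xi_i$, $u\ge0$, converges to a Lévy process in the Skorokhod topology. Also, $a(t)q(t/4)$ is bounded. Take $\delta$ small and $n=\lfloor\delta a(t)\rfloor$. For large $t$, with probability at least $1/2$,
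$$\min_{k\le n}\sum_{i\le k}\xi_i\ge-t/4\qquad\text{and}\qquad\max_{k\le n}X_k\le\mathrm e^{t/4}.$$
On this event $M_n\le n\mathrm e^{t/2}\le\mathrm e^t-\mathrm e$. This proves (4.3).

(a) By (4.3), $\mathrm E_t\tau\ge\delta a(t)/2$ for large $t$. If $\mathrm E_za(Z_1)=\infty$, conditioning on $Z_1$ gives $\mathrm E_z\tau=\infty$.

Suppose instead that $\Psi(\beta)>0$. Monotone and dominated convergence in (2.4) give $\Psi(s)\to\Psi(\beta)$ as $s\uparrow\beta$. Choose $s<r<\beta$ with $\Psi(s)>0$. By Lemma 3.4(b) and (4.3),
$$\mathrm E_{z_0}\tau\ge h_t(z_0)\,\delta a(t)/2\ge C^{-1}a(t)t^{-s}\to\infty.$$
In both cases, Lemma 3.1 gives recurrence.

(b) Lemma 3.2 with $g=a$ gives $\Delta a(t)\to\Psi(\beta)<0$. By (3.3),
$$0\le\mathrm E_za(Z_{\rho_t})\le a(z)+C-\tfrac12|\Psi(\beta)|\,\mathrm E_z\rho_t.$$
Letting $t\to\infty$ shows that $\mathrm E_z\tau<\infty$ for every $z$. Now apply Lemma 3.1.

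(c) By (2.5) and Lemma 3.1, recurrence is equivalent to $\sum_n1/V(b_n)=\infty$. The substitution $n=a(t)$ gives the stated integral. ∎

### 4.3. Proof of Corollary 2.1

First suppose that $t^2q(t)\to c\in(0,\infty)$. Then $XY$ is unbounded above, since otherwise $\eta_+\le\xi_++C$ would have a finite second moment. So Assumption 2.1 holds. We have $\Psi(2)=\sigma^2-c$ and $\mathrm E\gamma^2<\infty$. By Theorem 2.2, the chain is recurrent for $c<\sigma^2$ and transient for $c>\sigma^2$.

If $\limsup t^2q(t)<\sigma^2$, choose $c$ strictly between these two numbers. A quantile coupling, on an enlarged probability space, gives $X'\ge X$ with $t^2\Pr(X'>\mathrm e^t)\to c$. The chain driven by $(X',Y)$ is recurrent and dominates $R_n$.

If $\liminf t^2q(t)>\sigma^2$, choose a finite $c$ strictly between these two numbers. Construct $X'\le X$ with $X'_-=X_-$ and $t^2\Pr(X'>\mathrm e^t)\to c$. The chain driven by $(X',Y)$ is transient and is dominated by $R_n$. ∎

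### 4.4. Proof of Theorem 2.3

*Step 1: the differential equation.* Let $\sigma^2v''=2\tilde qv$, where $t^2\tilde q(t)\to c$. The function $y=tv'/v$ satisfies
$$ty'=y-y^2+2t^2\tilde q/\sigma^2=-(y-p)(y+p-1)+o(1).$$
It follows that $y\to p$ if $y\ge1$ throughout, as is the case for the convex function $u$. The same conclusion holds if $y(t_0)=p$ at a sufficiently large $t_0$, and then $y\ge3/4$ on $[t_0,\infty)$. In either case $v$ is regularly varying with index $p$.

Consider two such solutions $v_1,v_2$, with potentials $q_1,q_2$. Subtracting their Riccati equations gives, for large $t$,
$$t|y_1-y_2|'\le-\tfrac12|y_1-y_2|+Ct^2|q_1-q_2|\qquad\text{a.e.}$$
Integrate against $\mathrm dt/t$ and use $(\ln(v_1/v_2))'=(y_1-y_2)/t$. We obtain
$$\int^\infty t|q_1-q_2|\,\mathrm dt<\infty\quad\Longrightarrow\quad\lim_{t\to\infty}v_1(t)/v_2(t)\in(0,\infty).\tag{4.4}$$

Choose $\delta\in(0,1)$ with $r(1-\delta)\ge2+\delta$, and put
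$$q_\pm(t)=q(t\mp4t^{1-\delta})\pm t^{-2-\delta/2}.$$
For a large $t_0$, let $u_\pm$ solve $\sigma^2u_\pm''=2q_\pm u_\pm$ on $[t_0,\infty)$, with $u_\pm(t_0)=1$ and $t_0u_\pm'(t_0)=p$. Set $u_\pm=0$ below $t_0$. Both functions are nondecreasing.

Since $q$ is monotone and $q(t)=O(t^{-2})$,
$$\int_R^{2R}\big(q(t-4t^{1-\delta})-q(t+4t^{1-\delta})\big)\,\mathrm dt=O(R^{-1-\delta}).$$
Summing over dyadic $R$ gives $\int^\infty t|q_\pm-q|\,\mathrm dt<\infty$. By (4.4), $u_\pm/u$ have finite positive limits.

*Step 2: $\Delta u_+\ge0\ge\Delta u_-$ for large $t$.* Let $v$ be either function. Put $k=t^{1-\delta}$ and $G=\{|\xi|\le k,\ \eta_-\le k\}$. Then $\Pr(G^c)=O(t^{-2-\delta})$. By (3.1) and Potter's bounds, $v(Z_1)\le Cv(t)(1+(\gamma/t)^r)$. So the event $G^c$ contributes $O(v(t)t^{-2-\delta})$ to $\Delta v(t)$.

On $G$ we have $Z_1\le t+\xi+O(\mathrm e^{-k})$. Equality holds, up to the same error, if $\eta\le t-2k$. If $\eta>t+2k$, then $Z_1=0$. Moreover, $v(t+\xi)=v(t)(1+O(t^{-\delta}))$ on $G$. Hence
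$$\Delta v(t)=\mathrm E[v(t+\xi)-v(t);|\xi|\le k]-\bar q\,v(t)+O(v(t)t^{-2-\delta})\tag{4.5}$$
for some $\bar q\in[q(t+2k),q(t-2k)]$.

We have $\mathrm E[\xi;|\xi|\le k]=O(k^{1-r})$ and $\mathrm E[\xi^2;|\xi|\le k]=\sigma^2+O(t^{-\delta})$. By Taylor's formula with integral remainder and the differential equation, the expectation in (4.5) equals
$$v(t)\big(q^*+O(t^{-2-\delta})\big),$$
where $q^*$ is a weighted average of $q_\pm$ over $[t-k,t+k]$. For $t'$ in this interval and $t$ large,
$$q_+(t')\ge q(t-2k)+\tfrac12t^{-2-\delta/2},\qquad q_-(t')\le q(t+2k)-\tfrac12t^{-2-\delta/2}.$$
The terms of order $t^{-2-\delta/2}$ dominate all the errors, which proves the claim.

*Step 3: identification of $V$.* By Step 2 and (3.3),
$$\mathrm E_zu_-(Z_{\rho_t})\le u_-(z)+C,\qquad\mathrm E_zu_+(Z_{\rho_t})\ge u_+(z)-C.$$
Let $t\to\infty$ and use (3.8). For every $z\ge z_0$,
$$\limsup_{t\to\infty}\frac{u_-(t)}{V(t)}\le\frac{u_-(z)+C}{V(z)},\qquad\liminf_{t\to\infty}\frac{u_+(t)}{V(t)}\ge\frac{u_+(z)-C}{V(z)}.$$
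Taking the lower limit as $z\to\infty$ in the first inequality shows that $u_-/V$ has a finite limit. The second inequality, with $z$ large, and Step 1 show that this limit is positive. After multiplying $V$ by a constant, $V\sim u$.

Since $b_n\sim\sqrt n$, relation (2.5) and Lemma 3.1 show that recurrence is equivalent to $\sum_n1/u(\sqrt n)=\infty$. This is (2.11).

*Step 4: the constant.* Here $L_u=\sigma B_u-\sigma^2u/2$, killed at rate $c$, where $B$ is a standard Brownian motion. The identities of Yor [29] for $c>0$ and of Dufresne [8] for $c=0$ give
$$2\sigma^2\zeta\overset{\mathrm d}=\mathsf b/\mathsf g.$$
Here $\mathsf b$ is beta with parameters $(1,(p-1)/2)$, with $\mathsf b=1$ if $p=1$, and $\mathsf g$ is an independent gamma variable with shape $p/2$. Therefore
$$K=\frac{\mathrm E\,\mathsf b^{p/2}}{(2\sigma^2)^{p/2}\,\Gamma(1+p/2)}=\frac{\Gamma((p+1)/2)}{(2\sigma^2)^{p/2}\,\Gamma(p+1/2)}.$$
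This proves (2.10). ∎

## References

[1] Afanasyev, V.I., Geiger, J., Kersting, G. and Vatutin, V.A. (2005). Criticality for branching processes in random environment. *Ann. Probab.* **33** 645–673.

[2] Alsmeyer, G., Buraczewski, D. and Iksanov, A. (2017). Null recurrence and transience of random difference equations in the contractive case. *J. Appl. Probab.* **54** 1089–1110.

[3] Alsmeyer, G. and Iksanov, A. (2023). Recurrence and transience of random difference equations in the critical case. *Ann. Inst. Henri Poincaré Probab. Stat.* **59** 606–620.

[4] Babillot, M., Bougerol, P. and Elie, L. (1997). The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case. *Ann. Probab.* **25** 478–493.

[5] Bertoin, J. and Kortchemski, I. (2016). Self-similar scaling limits of Markov chains on the positive integers. *Ann. Appl. Probab.* **26** 2556–2595.

[6] Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). *Regular Variation*. Cambridge Univ. Press.

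[7] Brofferio, S., Buraczewski, D. and Damek, E. (2012). On the invariant measure of the random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case. *Ann. Inst. Henri Poincaré Probab. Stat.* **48** 377–395.

[8] Dufresne, D. (1990). The distribution of a perpetuity, with applications to risk theory and pension funding. *Scand. Actuar. J.* 39–79.

[9] Damek, E. and Dyszewski, P. (2018). Iterated random functions and regularly varying tails. arXiv:1706.03876.

[10] Damek, E. and Kołodziejek, B. (2020). Stochastic recursions: between Kesten's and Grincevičius–Grey's assumptions. arXiv:1701.02625.

[11] Denisov, D., Hinrichs, G., Kolb, M. and Wachtel, V. (2022). Persistence of autoregressive sequences with logarithmic tails. *Electron. J. Probab.* **27**.

[12] Denisov, D. and Wachtel, V. (2015). Random walks in cones. *Ann. Probab.* **43** 992–1044.

[13] Deny, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *Séminaire Brelot–Choquet–Deny, Théorie du Potentiel* **4**.

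[14] Dyszewski, P. (2016). Iterated random functions and slowly varying tails. *Stochastic Process. Appl.* **126** 392–413.

[15] Goldie, C.M. and Maller, R.A. (2000). Stability of perpetuities. *Ann. Probab.* **28** 1195–1218.

[16] Goldie, C.M. (1991). Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* **1** 126–166.

[17] Grey, D.R. (1994). Regular variation in the tail behaviour of solutions of random difference equations. *Ann. Appl. Probab.* **4** 169–183.

[18] Iksanov, A., Pilipenko, A. and Samoilenko, I. (2017). Functional limit theorems for the maxima of perturbed random walk and divergent perpetuities in the $M_1$-topology. *Extremes* **20** 567–583.

[19] Kellerer, H.G. (1992). Ergodic behaviour of affine recursions I: criteria for recurrence and transience. Technical report, Univ. München.

[20] Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. *Acta Math.* **131** 207–248.

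[21] Kevei, P. (2016). A note on the Kesten–Grincevičius–Goldie theorem. *Electron. Commun. Probab.* **21**.

[22] Lamperti, J. (1972). Semi-stable Markov processes I. *Z. Wahrsch. Verw. Gebiete* **22** 205–225.

[23] Lau, K.-S. and Rao, C.R. (1984). Solution to the integrated Cauchy functional equation on the whole line. *Sankhyā Ser. A* **46** 311–318.

[24] Li, J. and Tang, Q. (2015). Interplay of insurance and financial risks in a discrete-time model with strongly regular variation. *Bernoulli* **21** 1800–1823.

[25] Nyrhinen, H. (1999). On the ruin probabilities in a general economic environment. *Stochastic Process. Appl.* **83** 319–330.

[26] Pergamenshchikov, S. and Zeitouny, O. (2006). Ruin probability in the presence of risky investments. *Stochastic Process. Appl.* **116** 267–278.

[27] Rivero, V. (2005). Recurrent extensions of self-similar Markov processes and Cramér's condition. *Bernoulli* **11** 471–509.

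[28] Tang, Q. and Tsitsiashvili, G. (2003). Precise estimates for the ruin probability in finite horizon in a discrete-time model with heavy-tailed insurance and financial risks. *Stochastic Process. Appl.* **108** 299–325.

[29] Yor, M. (2001). *Exponential Functionals of Brownian Motion and Related Processes*. Springer.

[30] Zerner, M.P.W. (2018). Recurrence and transience of contractive autoregressive processes and related Markov chains. *Electron. J. Probab.* **23**.

[31] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer.
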